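\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\imi}{\mathrm i}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fam}{\mathcal S}
\newcommand{\hc}{\mathscr C}
\newcommand{\mg}{\mathscr M}
\newcommand{\thy}{\mathbf t}
\newcommand{\I}{\mathcal I}

\begin{document}

\title{Variations of canonical measures: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini and Nicolussi proved that canonical measures vary continuously over the
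moduli space of hybrid curves. We give a short proof of their theorem in full
generality. We show that any sequence of orthonormal bases of holomorphic
one-forms on Riemann surfaces converging to a hybrid curve has a subsequence
converging to an orthonormal basis of one-forms on that curve. The tools are
Laurent series, the theorems of Montel and Stokes, and a dimension count.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives an elementary proof of the theorem of Amini and
Nicolussi~\cite{AN25} on \emph{hybrid limits of canonical measures}.

Let $S$ be a compact Riemann surface of genus $g$. A holomorphic one-form
$\omega$ on $S$ defines the measure
$|\omega|^2\coloneqq\frac{\imi}{2}\,\omega\wedge\bar\omega$, whose total mass
is the square of a Hermitian norm $\|\omega\|$. The canonical, or
Arakelov--Bergman, measure of $S$ is
\[
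\mu_{\mathrm{Ar}}\coloneqq|\omega_1|^2+\dots+|\omega_g|^2,
\]
for any orthonormal basis $\omega_1,\dots,\omega_g$. To find its limits, the
proofs in \cite{AN25,Shi20} construct a special basis, which is adapted to the
degeneration but is not orthonormal. We start from the opposite end.

\begin{question}\label{q:main}
What becomes of an arbitrary orthonormal basis when $S$ degenerates?
\end{question}

This is easier to answer, and the answer determines the limit of
$\mu_{\mathrm{Ar}}$.

\subsection{Continuity over the hybrid moduli space}
A hybrid curve is a stable curve whose nodes have been replaced by intervals,
grouped into ordered layers. It carries a canonical measure $\mu^\can$, made of
the Arakelov--Bergman measures of the components and one Zhang measure for each
layer. Hybrid curves of genus $g$ have a moduli space $\mg_g^\hyb$, with a
universal curve $\hc_g^\hyb$. These spaces are glued from families
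$\fam^\hyb\to B^\hyb$ over \emph{hybrid \'etale charts}, one for each versal
deformation $\fam\to B$ of a stable curve. The definitions are recalled in
Sections~\ref{sec:prel} and~\ref{sec:measures}.

\begin{thm}[Amini--Nicolussi]\label{thm:main}
For every hybrid \'etale chart $B^\hyb$ and every continuous function
$f\colon\fam^\hyb\to\R$, the function
\begin{equation}\label{eq:F}
F(\thy)\coloneqq\int_{\fam^\hyb_\thy}f\,d\mu^\can_\thy,
\qquad \thy\in B^\hyb,
\end{equation}
is continuous. The same holds for the universal family
$\hc_g^\hyb\to\mg_g^\hyb$.
\end{thm}

\subsection{Limits of orthonormal bases}
We attach to a hybrid curve $\hc$ a Hermitian space $\Omega^1(\hc)$ of
dimension $g$. An element $\alpha$ consists of holomorphic forms on the
components and one cycle for each layer, and it defines a measure $|\alpha|^2$
on $\hc$. Suppose that smooth curves $S_n$ converge to $\hc$. We show that any
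bounded sequence of holomorphic one-forms $\omega_n$ on $S_n$ has a subsequence
with a limit $\alpha\in\Omega^1(\hc)$, and that $|\omega_n|^2$ then converges
to $|\alpha|^2$.

In particular, no mass is lost, so a limit of orthonormal bases is an
orthonormal family. Having $g$ elements, this family is a basis. This answers
Question~\ref{q:main} and gives the continuity of $F$ along sequences of smooth
curves. Since smooth curves are dense, Theorem~\ref{thm:main} follows.

\subsection{Notes and related work}
Theorem~\ref{thm:main} and the hybrid spaces in its statement are due to Amini
and Nicolussi~\cite{AN25}. Their proof uses symplectic bases adapted to the
layers, monodromy, the nilpotent orbit theorem, and an inversion lemma for block
matrices with several scales. Limits inside the boundary are handled
separately, through asymptotics of spanning trees and deformations of marked
subcurves.

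For one-parameter families, de Jong~\cite[Remark~16.4]{dJ19} found the limit
measure on the nodal fiber, and Shivaprasad~\cite{Shi20} proved convergence on
the metrized complex. Shivaprasad's argument is the closest to ours. It already
replaces asymptotic Hodge theory by direct estimates and relates one-forms on
surfaces to one-forms on graphs. It proceeds by extending a well-chosen basis
of differentials from the special fiber to the family and expanding the measure
in that basis.

The simplification here is that no form is ever constructed or extended: the
dimension count shows that every element of $\Omega^1(\hc)$ occurs as a limit.
We therefore need neither the extension of the Hodge bundle to the boundary,
nor adapted bases, nor the asymptotics of a period or Gram matrix and its
inverse. Any number of layers is handled by the single
identity~\eqref{eq:layers}, and the boundary strata need no separate analysis.

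The individual tools are known. The splitting of a form on a long cylinder into
a constant part and a decaying part is classical. Buser, Makover, Muetzel and
Silhol~\cite{BMMS18} combine it with normal families to study surfaces with a
short geodesic. Logarithmic coordinates on the cylinders are used as in
\cite{BJ17,Shi20,AN25}. Kirchhoff's laws with resistances of several scales
appear in the work of Grushevsky, Krichever and Norton~\cite{GKN19} on
real-normalized differentials. Passing to limits of orthonormal bases is a
familiar device for Bergman embeddings, see \cite{DS14,SSW20}. Our last step is
the usual argument for extension by continuity
\cite[Chapter~I, \S8.5]{Bou}. From \cite{AN25} we use only definitions.

\subsection{Organization of the paper}
Sections~\ref{sec:prel} and~\ref{sec:measures} describe the spaces and the
measures. Section~\ref{sec:generic} treats limits of smooth curves, and
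Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\subsection{Basic notation}
We write $\Omega^1(S)$ for the space of holomorphic one-forms on a Riemann
surface $S$, and $\Delta$ for the unit disc. For $A\subseteq S$ we put
$\|\omega\|_A^2\coloneqq\int_A|\omega|^2$. Graphs are finite. They may be
disconnected and may have loops and parallel edges. An oriented edge $e$ goes
from $e^-$ to $e^+$.

\section{Preliminaries}\label{sec:prel}

\subsection{Deformations of stable curves}
Let $\fam\to B$ be the versal deformation of a stable curve of genus $g$, see
\cite[Chapters~X and~XI]{ACG11}. It is a proper holomorphic map onto a
polydisc. The singular fibers lie over a union of coordinate hyperplanes
$\{q_e=0\}$, whose complement we denote by $B^*$.

Fix $t\in B$, and let $G=(V,E)$ be the dual graph of $S\coloneqq\fam_t$. The
edges are the nodes of $S$, and correspond to the indices $e$ with $q_e(t)=0$.
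The vertices index the components $C_v$ of the normalization of $S$. The graph
is connected, and
\begin{equation}\label{eq:genus}
g=|E|-|V|+1+\sum_{v\in V}\dim\Omega^1(C_v).
\end{equation}
The family has two local models, in which $B'$ denotes a small neighborhood of
$t$.
\begin{itemize}
\item A smooth point of $S$ has a neighborhood isomorphic over $B$ to
$B'\times\Delta$, with coordinates $(s,\zeta)$. We call it a
\emph{product chart}.
\item A node $e$ has a neighborhood isomorphic over $B$ to
\[
\bigl\{(s,z_e,w_e)\in B'\times\C^2\ :\ z_ew_e=q_e(s),\ \ |z_e|,|w_e|<2\bigr\}.
\]
We take these neighborhoods pairwise disjoint.
\end{itemize}
To obtain the radius $2$ we have multiplied $z_e$, $w_e$ and $q_e$ by
constants. This does not affect the limits in Section~\ref{ss:topology}. We
orient $e$ from the branch $\{w_e=0\}$ of $S$ to the branch $\{z_e=0\}$. For
$0<\varepsilon\le1$, we consider the open subsets of $\fam$
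\[
U_e(\varepsilon)\coloneqq\{|z_e|<\varepsilon,\ |w_e|<\varepsilon\},
\qquad
U(\varepsilon)\coloneqq\bigcup_{e\in E}U_e(\varepsilon).
\]

\subsection{Hybrid curves}
A point $\thy=(t,\pi,x)$ of $B^\hyb$ consists of a point $t\in B$, an ordered
partition $\pi=(\pi_1,\dots,\pi_r)$ of the set $E$ of nodes of $\fam_t$ into
non-empty \emph{layers}, and lengths $x_e>0$ with $\sum_{e\in\pi_j}x_e=1$ for
each $j$. The points with $E=\varnothing$ and $r=0$ form the subset $B^*$.

The fiber $\fam^\hyb_\thy$ of $\fam^\hyb\to B^\hyb$ is the \emph{hybrid curve}
obtained from $\bigsqcup_vC_v$ by joining the two preimages of each node $e$ by
an interval $\I_e=[0,x_e]$, with $0$ on the branch $\{w_e=0\}$. We view the
smooth locus of $\fam_t$ as a subset of $\fam^\hyb_\thy$.

\subsection{The hybrid topology}\label{ss:topology}
The topologies of $B^\hyb$ and $\fam^\hyb$ are defined by systems of
neighborhoods in \cite[Section~3.3 and Appendix~A]{AN25}. Each point of
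$B^\hyb$ has by definition a countable neighborhood base. Beyond this, we only
need the part of the definitions that says how smooth fibers approach a given
fiber, which we state in terms of sequences. For $\thy=(t,\pi,x)$ and
$s\in B^*$ near $t$, put
\[
\ell_e(s)\coloneqq-\log|q_e(s)|,\qquad
L_j(s)\coloneqq\sum_{e\in\pi_j}\ell_e(s).
\]
\begin{itemize}
\item[(H1)] A sequence $s_n\in B^*$ converges to $\thy$ if and only if
$s_n\to t$ in $B$ and
\[
\frac{\ell_e(s_n)}{L_j(s_n)}\to x_e\quad(e\in\pi_j,\ 1\le j\le r),
\qquad
\frac{L_{j+1}(s_n)}{L_j(s_n)}\to0\quad(1\le j<r).
\]
\end{itemize}
Let $s_n\to\thy$ be such a sequence, and let $p_n\in\fam_{s_n}$ converge in
$\fam$ to $p\in\fam_t$.
\begin{itemize}
\item[(H2)] If $p$ is not a node, then $p_n$ converges in $\fam^\hyb$ to the
point $p$ of $\fam_\thy^\hyb$.
\item[(H3)] If $p$ is the node $e\in\pi_j$ and
$-\log|z_e(p_n)|/L_j(s_n)\to\lambda\in[0,x_e]$, then $p_n$ converges in
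$\fam^\hyb$ to the point $\lambda$ of $\I_e\subseteq\fam^\hyb_\thy$.
\end{itemize}

Finally, $\hc_g^\hyb\to\mg_g^\hyb$ is locally the topological quotient of
$\fam^\hyb\to B^\hyb$ by the finite group $\mathrm{Aut}(\fam_0)$. The measures
on its fibers are the pushforwards of the canonical measures defined next.

\section{Canonical measures}\label{sec:measures}

\subsection{Metric graphs}
Let $\Gamma$ be an oriented graph with edge lengths $x_e>0$, and let
$d\lambda_e$ be the Lebesgue measure on the edge $e\simeq[0,x_e]$. The space
$H_1(\Gamma,\C)$ of \emph{cycles} consists of the complex functions $\gamma$ on
the edges whose inflow equals their outflow at every vertex. We give it the
Hermitian norm $\|\gamma\|^2=\sum_ex_e|\gamma(e)|^2$. The \emph{Zhang measure}
\cite{Zha93} of $\Gamma$ is
\begin{equation}\label{eq:zhang}
\mu_{\mathrm{Zh}}=\sum_a\sum_e|\gamma_a(e)|^2\,d\lambda_e,
\end{equation}
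for any orthonormal basis $(\gamma_a)$ of $H_1(\Gamma,\C)$.

\begin{remark}
This is one of the standard equivalent definitions, see \cite{BF11,SW19}. For
the reader's convenience we compare it with the definition by spanning trees.
There the density on $e$ is $\partial_{x_e}\log\Psi$, where
$\Psi(x)=\sum_T\prod_{e\notin T}x_e$ and $T$ runs over the maximal spanning
forests. Kirchhoff's matrix-tree theorem says that the Gram determinant of a
fixed basis $(\gamma_a)$ of $H_1(\Gamma,\C)$ is a positive constant times
$\Psi(x)$, see \cite[Section~2]{BEK06}. At a point $x$ where the basis is
orthonormal, the logarithmic derivative of this determinant is the trace of the
derivative of the Gram matrix. Hence
$\partial_{x_e}\log\Psi=\sum_a|\gamma_a(e)|^2$.
\end{remark}

\subsection{Hybrid curves}
Let $\hc=\fam^\hyb_\thy$ with $\thy=(t,\pi,x)$. For $1\le j\le r+1$, let $G^j$
be the graph with vertex set $V$ and edge set $\pi_j\cup\dots\cup\pi_r$. The
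\emph{graded minor} $\gr^j$, for $1\le j\le r$, is obtained from $G^j$ by
contracting the edges of $G^{j+1}$. Its edges are the elements of $\pi_j$, with
lengths $x_e$, and its vertices are the connected components of $G^{j+1}$,
which we view as subsets of $V$. For $K\subseteq V$, put
\[
\delta_K(e)\coloneqq\mathbf 1_K(e^-)-\mathbf 1_K(e^+).
\]
A function $\gamma$ on $\pi_j$ is thus a cycle of $\gr^j$ exactly when
\begin{equation}\label{eq:cycle}
\sum_{e\in\pi_j}\delta_K(e)\,\gamma(e)=0
\quad\text{for every connected component $K$ of $G^{j+1}$.}
\end{equation}

The \emph{canonical measure} $\mu^\can_\thy$ on $\hc$ is the sum of the
Arakelov--Bergman measures of the $C_v$ and of the Zhang measures of the
$\gr^j$, the latter placed on the intervals $\I_e$, $e\in\pi_j$. To treat all
these terms together, we form the orthogonal direct sum
\[
\Omega^1(\hc)\coloneqq\bigoplus_{v\in V}\Omega^1(C_v)\ \oplus\
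\bigoplus_{j=1}^rH_1(\gr^j,\C).
\]
Its elements are the pairs $\alpha=(\omega,\gamma)$, where $\omega$ is a
holomorphic one-form on $\bigsqcup_vC_v$ and $\gamma\in\C^E$ satisfies
\eqref{eq:cycle} for all $j$. Such a pair defines the measure
\[
|\alpha|^2\coloneqq|\omega|^2+\sum_{e\in E}|\gamma(e)|^2\,d\lambda_e
\]
on $\hc$, of total mass $\|\alpha\|^2$.

\begin{lem}\label{lem:dim}
The space $\Omega^1(\hc)$ has dimension $g$, and
$\mu^\can_\thy=\sum_{a=1}^g|\alpha_a|^2$ for each of its orthonormal bases
$\alpha_1,\dots,\alpha_g$.
\end{lem}

\begin{proof}
Let $k_j$ be the number of connected components of $G^j$, so that $k_1=1$ and
$k_{r+1}=|V|$. The graph $\gr^j$ has $|\pi_j|$ edges, $k_{j+1}$ vertices and
$k_j$ components. Therefore
\[
\sum_{j=1}^r\dim H_1(\gr^j,\C)=\sum_{j=1}^r\bigl(|\pi_j|-k_{j+1}+k_j\bigr)
=|E|-|V|+1.
\]
(This is the genus formula of \cite{AN25}.) With \eqref{eq:genus} we get the
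first claim. The second holds by definition for a union of orthonormal bases of
the summands, and $\sum_a|\alpha_a|^2$ is invariant under unitary changes of
basis.
\end{proof}

\section{Generic continuity}\label{sec:generic}

In this section we treat sequences of smooth curves.

\begin{thm}\label{thm:generic}
Let $f\colon\fam^\hyb\to\R$ be continuous, and define $F$ by \eqref{eq:F}. If
$s_n\in B^*$ converges to $\thy\in B^\hyb$, then $F(s_n)\to F(\thy)$.
\end{thm}

Let $\thy=(t,\pi,x)$; the case $t\in B^*$ is allowed. We abbreviate
\[
S=\fam_t,\quad S_n=\fam_{s_n},\quad\hc=\fam^\hyb_\thy,\quad
\ell_{e,n}=\ell_e(s_n),\quad L_{j,n}=L_j(s_n),
\]
and discard finitely many indices $n$ whenever convenient. Note that
$L_{j,n}\to\infty$. By properness, any neighborhood of $S$ in $\fam$ contains
$S_n$ for large $n$.

There is a constant $M$ such that $|f|\le M$ on the compact fibers $\hc$ and
$S_n$, for all $n$. Otherwise, along a subsequence, there would be points
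$p_n\in S_n$ with $|f(p_n)|\to\infty$. By properness we may assume that they
converge in $\fam$ to a point of $S$. If this point is a node $e\in\pi_j$, then
$0<-\log|z_e(p_n)|<\ell_{e,n}$ for large $n$, so we may also assume that
$-\log|z_e(p_n)|/L_{j,n}$ has a limit in $[0,x_e]$. By (H2) or (H3), the points
$p_n$ converge in $\fam^\hyb$, contradicting the continuity of $f$.

In the next two subsections, $\omega_n\in\Omega^1(S_n)$ is any sequence with
$\|\omega_n\|\le1$.

\subsection{Continuity I: away from the nodes}
Let $\omega$ be a holomorphic one-form on the smooth locus of $S$. In a product
chart, write $\omega_n=h_n(\zeta)\,d\zeta$ and $\omega=h(\zeta)\,d\zeta$. We
say that $\omega_n\to\omega$ \emph{away from the nodes} if $h_n\to h$ locally
uniformly in every product chart.

\begin{lem}\label{lem:thick}
A subsequence of $(\omega_n)$ converges away from the nodes. If
$\omega_n\to\omega$ away from the nodes, then $\omega$ extends holomorphically
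to $\bigsqcup_vC_v$, and for $0<\varepsilon<1$,
\begin{equation}\label{eq:thick}
\lim_{n\to\infty}\int_{S_n\smallsetminus U(\varepsilon)}f\,|\omega_n|^2
=\int_{S\smallsetminus U(\varepsilon)}f\,|\omega|^2.
\end{equation}
\end{lem}

\begin{proof}
In a product chart, the functions $h_n$ have $L^2$-norm at most one, so they
are locally uniformly bounded by the mean value inequality. By Montel's theorem
and a diagonal argument, a subsequence converges locally uniformly in countably
many product charts covering the smooth locus of $S$. A change of charts
$\tilde\zeta=\phi(s,\zeta)$ gives
$h_n(\zeta)=\tilde h_n(\phi(s_n,\zeta))\,\partial_\zeta\phi(s_n,\zeta)$.
Letting $n\to\infty$, we see that the limits glue to a one-form and that the
convergence holds in every product chart.

Assume now that $\omega_n\to\omega$ away from the nodes. Choose finitely many
continuous functions $\chi_i$ on $\fam$, each compactly supported in a product
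chart, whose sum is one near the compact set $S\smallsetminus U(\varepsilon)$.
The sum is then one on $S_n\smallsetminus U(\varepsilon)$ for large $n$. In the
$i$-th chart, the functions
\[
\zeta\longmapsto
\bigl(\chi_i\,f\,\mathbf 1_{\fam\smallsetminus U(\varepsilon)}\bigr)(s_n,\zeta)
\;|h_n(\zeta)|^2
\]
are uniformly bounded. By (H2), they converge to the corresponding function on
$S$ at each point outside the circles $|z_e|=\varepsilon$ and
$|w_e|=\varepsilon$. Dominated convergence gives \eqref{eq:thick}.

Taking $f=1$ and letting $\varepsilon\to0$, we find $\int|\omega|^2\le1$. A
square-integrable holomorphic one-form on a punctured disc has a removable
singularity, so $\omega$ extends to each $C_v$.
\end{proof}

\subsection{Continuity II: near the nodes}
We first show that, away from the ends of an annulus, only one Laurent
coefficient matters. Given $\ell>0$ and $0<\varepsilon\le1$, let
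$A(\varepsilon)\coloneqq\{\exp(-\ell)/\varepsilon<|z|<\varepsilon\}$.

\begin{lem}[Annulus lemma]\label{lem:annulus}
Let $\eta=\sum_{k\in\mathbb Z}c_kz^k\,dz/z$ be a holomorphic one-form on $A(1)$
with $\|\eta\|_{A(1)}\le1$, and let $\eta_0\coloneqq c_0\,dz/z$. Then
$2\pi\ell\,|c_0|^2\le1$, and the signed measure $|\eta|^2-|\eta_0|^2$ has total
variation at most $2\varepsilon$ on $A(\varepsilon)$.
\end{lem}

\begin{proof}
Write $z=\exp(-u+\imi\theta)$ and $R=-\log\varepsilon$. Then
$|dz/z|^2=du\,d\theta$, and $A(\varepsilon)$ is given by $R<u<\ell-R$. The
terms of the Laurent series are orthogonal on each of these annuli. In
particular, $2\pi\ell\,|c_0|^2=\|\eta_0\|^2_{A(1)}\le1$.

We may assume that $2R<\ell$. For $k\ne0$ we have
\[
\int_R^{\ell-R}\exp(-2ku)\,du\ \le\ \varepsilon^2\int_0^\ell\exp(-2ku)\,du,
\]
as one sees by translating $[R,\ell-R]$ by $-R$ if $k>0$, and by $R$ if $k<0$.
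Summing with the weights $2\pi|c_k|^2$ gives
$\|\eta-\eta_0\|_{A(\varepsilon)}\le\varepsilon$. By the Cauchy--Schwarz
inequality, the total variation is at most
\[
\|\eta-\eta_0\|_{A(\varepsilon)}
\bigl(\|\eta\|_{A(\varepsilon)}+\|\eta_0\|_{A(\varepsilon)}\bigr)
\le2\varepsilon.\qedhere
\]
\end{proof}

The coordinate $z_e$ identifies $S_n\cap U_e(\varepsilon)$ with
$A(\varepsilon)$, for $\ell=\ell_{e,n}$. Let $c_{e,n}$ be the coefficient of
$dz_e/z_e$ in the Laurent series of $\omega_n$ on this annulus, and define
$\gamma_n\in\C^E$ by
\begin{equation}\label{eq:gamma}
\gamma_n(e)\coloneqq\sqrt{2\pi L_{j,n}}\;c_{e,n},\qquad e\in\pi_j.
\end{equation}

\begin{lem}\label{lem:thin}
The sequence $(\gamma_n)$ is bounded. If $\gamma_n\to\gamma$, then $\gamma$
satisfies \eqref{eq:cycle} for all $j$, and for $e\in E$ and $0<\varepsilon<1$,
\begin{equation}\label{eq:thin}
\limsup_{n\to\infty}\,
\Bigl|\int_{S_n\cap U_e(\varepsilon)}f\,|\omega_n|^2
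-|\gamma(e)|^2\int_{\I_e}f\,d\lambda_e\Bigr|\le2M\varepsilon.
\end{equation}
\end{lem}

\begin{proof}
For $e\in\pi_j$, the annulus lemma gives
$|\gamma_n(e)|^2\le L_{j,n}/\ell_{e,n}$, and the right side tends to $1/x_e$.
So $(\gamma_n)$ is bounded. Assume that $\gamma_n\to\gamma$.

\smallskip
\emph{The cycle condition.} The set $S\smallsetminus U(1)$ is the disjoint
union of the compact sets $C_v\smallsetminus U(1)$. Choose pairwise disjoint
open neighborhoods of these sets in $\fam$. For large $n$, they cover
$S_n\smallsetminus U(1)$ and split it into compact bordered surfaces $S_{n,v}$.
The boundary of $S_{n,v}$ consists of the circles $|z_e|=1$ with $e^-=v$ and
the circles $|w_e|=1$ with $e^+=v$. Orient each circle counterclockwise in its
own coordinate, which is opposite to the boundary orientation. Since
$dw_e/w_e=-dz_e/z_e$, the integrals of $\omega_n$ over the two types of circles
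are $2\pi\imi\,c_{e,n}$ and $-2\pi\imi\,c_{e,n}$. As $\omega_n$ is closed,
Stokes' theorem on $\bigcup_{v\in K}S_{n,v}$ gives
\[
\sum_{e\in E}\delta_K(e)\,c_{e,n}=0\qquad\text{for every }K\subseteq V.
\]
Let $K$ be a connected component of $G^{j+1}$. Then $\delta_K$ vanishes on the
layers $\pi_i$ with $i>j$. Multiplying by $\sqrt{2\pi L_{j,n}}$, we obtain
\begin{equation}\label{eq:layers}
\sum_{e\in\pi_j}\delta_K(e)\,\gamma_n(e)
=-\sum_{i<j}\sqrt{\frac{L_{j,n}}{L_{i,n}}}\,
\sum_{e\in\pi_i}\delta_K(e)\,\gamma_n(e).
\end{equation}
The right side tends to zero by (H1). This proves \eqref{eq:cycle}.

\smallskip
\emph{The estimate.} Let $e\in\pi_j$. By the annulus lemma, replacing
$|\omega_n|^2$ by $|c_{e,n}\,dz_e/z_e|^2$ changes the first integral in
\eqref{eq:thin} by at most $2M\varepsilon$. Let $p_n(\lambda,\theta)$ be the
point of the annulus with $z_e=\exp(-\lambda L_{j,n}+\imi\theta)$, and put
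$R=-\log\varepsilon$. After the replacement, the integral equals
\begin{equation}\label{eq:cylinder}
|\gamma_n(e)|^2\int_{R/L_{j,n}}^{(\ell_{e,n}-R)/L_{j,n}}\int_0^{2\pi}
f\bigl(p_n(\lambda,\theta)\bigr)\,\frac{d\theta}{2\pi}\,d\lambda.
\end{equation}
The bounds of the outer integral tend to $0$ and $x_e$. Fix $\theta$ and
$0<\lambda<x_e$. At $p_n(\lambda,\theta)$, both
$|z_e|=\exp(-\lambda L_{j,n})$ and $|w_e|=\exp(\lambda L_{j,n}-\ell_{e,n})$
tend to zero. So these points converge to the node $e$ in $\fam$, and by (H3)
to $\lambda\in\I_e$ in $\fam^\hyb$. By dominated convergence,
\eqref{eq:cylinder} tends to $|\gamma(e)|^2\int_{\I_e}f\,d\lambda_e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}
For forms $\omega_n$ of norm at most one, write
$\omega_n\to\alpha=(\omega,\gamma)$ if $\omega_n\to\omega$ away from the nodes
and $\gamma_n\to\gamma$. Both conditions are compatible with linear
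combinations. By Lemmas~\ref{lem:thick} and~\ref{lem:thin}, every such sequence
of forms has a convergent subsequence, and every limit $\alpha$ lies in
$\Omega^1(\hc)$. If $\omega_n\to\alpha$, then \eqref{eq:thick} and
\eqref{eq:thin} give
\[
\limsup_{n\to\infty}\,
\Bigl|\int_{S_n}f\,|\omega_n|^2-\int_\hc f\,|\alpha|^2\Bigr|
\le2M|E|\,\varepsilon+M\int_{S\cap U(\varepsilon)}|\omega|^2.
\]
Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:weak}
\int_{S_n}f\,|\omega_n|^2\longrightarrow\int_\hc f\,|\alpha|^2.
\end{equation}
This holds for every continuous $f$. The case $f=1$ says that
$\|\omega_n\|\to\|\alpha\|$.

Now choose any orthonormal basis $\omega_{1,n},\dots,\omega_{g,n}$ of
$\Omega^1(S_n)$, for each $n$. Along a subsequence,
$\omega_{a,n}\to\alpha_a\in\Omega^1(\hc)$ for all $a$. For a unit vector
$\xi\in\C^g$, the forms $\sum_a\xi_a\omega_{a,n}$ have norm one and converge to
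$\sum_a\xi_a\alpha_a$, which therefore has norm one. Hence
$\alpha_1,\dots,\alpha_g$ are orthonormal. By Lemma~\ref{lem:dim}, they form a
basis of $\Omega^1(\hc)$ and $\sum_a|\alpha_a|^2=\mu^\can_\thy$. Along our
subsequence, \eqref{eq:weak} thus gives
\[
F(s_n)=\sum_{a=1}^g\int_{S_n}f\,|\omega_{a,n}|^2
\longrightarrow\sum_{a=1}^g\int_\hc f\,|\alpha_a|^2=F(\thy).
\]
The argument applies to any subsequence of $(s_n)$, so the whole sequence
$F(s_n)$ converges to $F(\thy)$.\qed

\section{Proof of the main theorem}\label{sec:proof}

Every point $(t,\pi,x)$ of $B^\hyb$ is the limit of a sequence in $B^*$.
Indeed, define $s_n$ by
\[
q_e(s_n)=\exp\bigl(-n^{r+1-j}x_e\bigr),\qquad e\in\pi_j,\quad 1\le j\le r,
\]
keeping the other coordinates of $t$. Then $L_j(s_n)=n^{r+1-j}$, and the
conditions in (H1) hold.

Fix $\thy\in B^\hyb$ and $\varepsilon>0$. Since $\thy$ has a countable
neighborhood base, Theorem~\ref{thm:generic} provides an open neighborhood $W$
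of $\thy$ such that
\[
|F(s)-F(\thy)|\le\varepsilon\qquad\text{for all }s\in W\cap B^*.
\]
Any $\thy'\in W$ is the limit of a sequence $s_n\in W\cap B^*$. Applying
Theorem~\ref{thm:generic} again, this time at $\thy'$, we get
\[
|F(\thy')-F(\thy)|=\lim_{n\to\infty}|F(s_n)-F(\thy)|\le\varepsilon.
\]
Thus $F$ is continuous on $B^\hyb$.

Finally, let $f$ be a continuous function on $\hc_g^\hyb$, and let $F$ be its
fiber integral on $\mg_g^\hyb$. The measures on the fibers are pushforwards, so
the pullback of $F$ to a chart $B^\hyb$ is the fiber integral of the pullback
of $f$ to $\fam^\hyb$. We have just shown that this is continuous. As
$\mg_g^\hyb$ locally carries the quotient topology of the charts, $F$ is
continuous. This proves Theorem~\ref{thm:main}.\qed

\end{document}
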